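# Summable Speiser functions are limits of hyperbolic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a transcendental entire function with finitely many singular values. Suppose that each singular value either lies in an attracting basin or has an iterate $v$ with $\sum_n|(f^n)'(v)|^{-1}<\infty$. We prove that $f$ is a limit of hyperbolic maps in its Eremenko–Lyubich parameter space. The singular orbits may be recurrent, unbounded or dense. We also prove transversality at these maps, and extend the theorem that Misiurewicz parameters have measure zero.

## 1. Results

A *Speiser function* is a transcendental entire function $f$ with finitely many singular values. The entire functions $\varphi\circ f\circ\psi^{-1}$, with $\varphi,\psi$ quasiconformal, form a finite-dimensional complex manifold $M_f$ [EL]. A Speiser function is *hyperbolic* if all its singular values lie in attracting basins.

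### Previous results

A non-hyperbolic Speiser function is *Misiurewicz* if each singular value either lies in an attracting basin or falls into a compact hyperbolic set. Aspenberg and Cui proved that such maps are limits of hyperbolic maps, and that they form a null set in $M_f$ [AC1, Theorems 1.1 and 1.3]. To my knowledge these are the best results of this kind for the whole Speiser class.

More is known in special families. Both conclusions hold for non-recurrent exponential maps [AC2]. Instability of certain summable exponential maps was proved in [MS, UZ]. Hyperbolicity is dense in certain real families [RvS].

Rigidity under summability was proved by Domínguez, Makienko and Sienra [DMS] for a class of maps without asymptotic values. Astorg [As] proved it for finite type maps, assuming summability in the spherical metric and a rational approximation property of the $\omega$-limit sets. When there are several singular values, rigidity does not by itself give approximation by hyperbolic maps.

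For summable *rational* maps there are Rivera-Letelier's connecting lemma [RL] and Levin's transversality theorem [Le].

### New results

Call a point $v$ *summable* if
$$\sum_{n\ge0}\frac1{|(f^n)'(v)|}<\infty .$$
Call a Speiser function *summable* if every singular value either lies in an attracting basin or has a summable iterate.

**Theorem A.** *Every summable Speiser function $f$ is a limit in $M_f$ of hyperbolic maps. It is also a limit of maps for which all singular values corresponding to those in $J(f)$ land on repelling cycles.*

This contains [AC1, Theorem 1.1]. It also covers Collet–Eckmann orbits with no restriction on recurrence, orbits whose derivative grows only like $n^{1+\varepsilon}$, and all orbits tending to infinity (see Lemma 1). These behaviours may occur together. Nothing is assumed about the order of $f$, its asymptotic values, its local degrees, or relations between its singular orbits.

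**Theorem B.** *Let $f$ be summable, and suppose that no singular value in $J(f)$ is mapped to a singular value by a positive iterate. Then the linear forms*
$$L_s=\lim_{n\to\infty}\frac{d_g\,[g^n(s(g))]\big|_{g=f}}{(f^n)'(s)}$$
*on $T_fM_f$, indexed by the singular values $s\in J(f)$, exist and are linearly independent.*

Theorem 9 gives a version that allows singular relations. In [AC1, §3.1], first-order transversality was left open even for Misiurewicz maps.

Call a singular value $s\in J(g)$ *radial* if there are $k\ge0$ and $r>0$ such that, for infinitely many $n$, we have $|g^n(s)|\le1/r$ and a holomorphic branch of $g^{-(n-k)}$ on $D(g^n(s),r)$ sends $g^n(s)$ to $g^k(s)$.

**Theorem C.** *Let $f$ be any Speiser function. For every summable $g\in M_f$ outside a Lebesgue null set, every radial singular value of $g$ has a dense orbit in $\mathbb C$.*

A Misiurewicz map has a radial singular value with bounded orbit, so this contains [AC1, Theorem 1.3]. I do not extend the density-point result [AC1, Theorem 1.2].

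The proofs use Przytycki's shrinking neighbourhoods [Pr], first-entry estimates modelled on backward contraction [RL], the invariant quadratic differential of Levin and Makienko (see [Le, DMS]), and the blow-up of line fields [Mc].

## 2. Setting

Let $f$ be summable and not hyperbolic, and write $J=J(f)$. Constants $c,C>0$ depend only on $f$ and on fixed choices. Subscripts indicate further dependence.

We use the following standard facts [Be1, EL].

- Every Fatou component is simply connected and is eventually mapped to an attracting basin, a parabolic basin or a Siegel disc. Hence summable points lie in $J$, and every Jordan curve surrounding a point of $J$ meets $J$.
- Repelling cycles are dense in $J$. Hence no subsequence of $(f^n)$ is bounded on a disc meeting $J$.
- Over a disc containing no singular value except possibly its centre, $f$ is conformally equivalent on each preimage component to a power map or to the exponential. Over the exterior of a large disc, only the exponential occurs.

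### Marked sets

A *marked set* is a finite set $S\subset J$ that contains the singular values in $J$, is contained in their forward orbits, and has only points of two kinds:

- *linked*: $f(s)\in S$;
- *free*: $f^k(s)\notin S$ for all $k\ge1$.

For example, take all $f^k(s)$, with $s\in J$ singular and $k\ge0$, such that $f^m(s)$ is singular for some $m\ge k$.

Fix a marked set $S$. The orbit of a free point contains no critical point, so free points are summable. Cycles in $S$ are repelling. Let $A$ be the closure of the orbits of the attracted singular values. It is a compact, forward invariant subset of the Fatou set. Put
$$Z=S\cup A,\qquad d(z)=\operatorname{dist}(z,S),\qquad w(z)=(1+|z|)\log(e+|z|).$$

**Lemma 1.** *We have*
$$|f'(z)|\ge c\,\frac{\operatorname{dist}(f(z),Z)}{1+|z|}\ \text{ for all }z,\qquad |f'(z)|\ge c\,\frac{w(f(z))}{1+|z|}\ \text{ if }|f(z)|\text{ is large}.\tag{1}$$
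*Every escaping point has a summable iterate. Every summable point $v$ satisfies*
$$\sum_n\frac{w(f^n(v))}{|(f^n)'(v)|}<\infty.\tag{2}$$

*Proof.* Fix $z',z''$ with $\operatorname{dist}(f(z''),Z)>3\operatorname{dist}(f(z'),Z)$. An inverse branch on $D(f(z),\frac12\operatorname{dist}(f(z),Z))$ omits $z'$ or $z''$. Koebe's one-quarter theorem gives the first inequality.

If $|f(z)|$ is large, the inverse of $\log f$ on $D(\log f(z),\frac12\log|f(z)|)$ is univalent and omits $0$. This gives the second inequality, which is due to Eremenko and Lyubich. Multiplying it along an escaping orbit proves the claim about escaping points.

Finally, put $D_n=|(f^n)'(v)|$ and $v_n=f^n(v)$. By (1),
$$\frac{w(v_n)}{D_n}\le\frac C{D_n}+C\,\frac{1+|v_{n-1}|}{D_{n-1}}\le\frac C{D_n}+\frac{C'}{D_{n-1}}+\frac12\,\frac{w(v_{n-1})}{D_{n-1}}.$$
Summation bounds the partial sums in (2). ∎

### An adapted metric

For each $s\in S$ choose a holomorphic germ $u_s$ vanishing at $s$, as follows.

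- If $s$ is free, put $u_s(z)=z-s$.
- On each cycle in $S$, take Koenigs coordinates normalised by $u_{f(s)}\circ f=\gamma_su_s$ with $|\gamma_s|>1$.
- For the remaining linked points, put $u_s=\frac12u_{f(s)}\circ f$ and $\gamma_s=2$.

Choose continuous functions $h:\mathbb C\to[0,1]$ and $\sigma:\mathbb C\to[0,\infty)$, positive off $S$, such that
$$h=|u_s|,\ \ \sigma=|u_s'|\ \text{ near }s\in S,\qquad h=1,\ \ \sigma=1/w\ \text{ near }\infty.$$
Derivatives in the metric $\sigma|dz|$ are written $\|Df^n(z)\|$. The following properties are immediate.

- We have $\sigma\le C/w$ and $\sigma d\le Ch$ everywhere, and $\sigma d\ge ch$ near $S$.
- There is $K_0\ge1$ such that $h(z)\le K_0|z-s|$ for all $z$ and all free $s$.
- On $D(z,\varepsilon d(z))$, both $h$ and $\sigma$ vary by a factor that tends to $1$ as $\varepsilon\to0$, uniformly in $z\notin S$.
- For small $\delta$, the set $\{h\le\delta\}$ consists of disjoint Jordan discs around the points of $S$.

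In a punctured neighbourhood of a linked point $s$,
$$h\circ f=|\gamma_s|\,h,\qquad\|Df\|=|\gamma_s|>1.\tag{3}$$

For free $s$, the series $\sum_n\|Df^n(s)\|^{-1}$ converges. Indeed, (2) controls the terms for which $f^n(s)$ is away from the zeros of $\sigma$. By (3), each remaining term is at most $2^{|S|}$ times a controlled term that occurs at most $|S|$ steps later. Since $h(f^n(s))>0$ for $n\ge1$, it follows that
$$\tau(\delta):=\sum_{s\text{ free}}\ \sum_{\substack{n\ge1\\ h(f^n(s))\le\delta}}\|Df^n(s)\|^{-1}\longrightarrow0\qquad(\delta\to0).\tag{4}$$

## 3. Univalent pullbacks

A disc containing $z_n$ *pulls back* along an orbit $z_0,\dots,z_n$ if, for each $k\le n$, it carries a holomorphic branch of $f^{-(n-k)}$ that sends $z_n$ to $z_k$ and omits $Z$. Define a finite measure by
$$N(B)=\sum_{s\text{ free}}\ \sum_{m:\,f^m(s)\in B}|(f^m)'(s)|^{-1}.$$

**Lemma 2.** *Let $B=D(z_n,r)$ be disjoint from $Z$. Suppose that $|z_k-s|>4rN(B)$ for all $k<n$ and all free $s$. Then $D(z_n,r/2)$ pulls back along $z_0,\dots,z_n$.*

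*Proof.* Let $\varepsilon_m$ be the contribution of time $m$ to $N(B)$. Put $r_0=r$ and $r_m=r_{m-1}-r\varepsilon_m/(2N(B))$, or $r_m=r$ if $N(B)=0$. Then $r_m\ge r/2$.

Suppose that the branch $g_{m-1}$ of $f^{-(m-1)}$ exists on $D(z_n,r_{m-1})$ and omits $Z$. Then the next branch $g_m$ exists on the same disc, and it omits $A$ and the linked points.

Suppose $g_m(\zeta)=s$ is free and $|\zeta-z_n|<r_m$. Then $\zeta=f^m(s)$, so $|g_m'(\zeta)|\le\varepsilon_m$. Koebe's inequality $|zg'(z)/(g(z)-g(0))|\ge(1-|z|)/(1+|z|)$ gives
$$|s-z_{n-m}|\le r\varepsilon_m\frac{2r}{r_{m-1}-r_m}=4rN(B),$$
a contradiction. So $g_m$ omits $Z$ on $D(z_n,r_m)$. ∎

The next lemma treats critical points of all degrees and logarithmic tracts together.

**Lemma 3.** *For $R,K\ge1$ there is $\delta(R,K)>0$ with the following property. Let $z_0,\dots,z_n\notin S$ be an orbit with $n\ge1$ and*
$$h(z_n)\le\min\{\delta(R,K),\,h(z_{n-1})\},\qquad|z_k-s|\ge h(z_n)/K\quad(k<n,\ s\text{ free}).$$
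*Put $\varrho=d(z_n)/|f'(z_{n-1})|$. Then $B=D(z_{n-1},R\varrho)$ pulls back along $z_0,\dots,z_{n-1}$. On $B$,*
$$h\circ f\le C_R\,h(z_n),\qquad(\sigma\circ f)\,|f'|\le C_R\,\sigma(z_n)|f'(z_{n-1})|.\tag{5}$$
*Moreover, $\|Df^n(z_0)\|\ge cR\,h(z_n)/h(z_0)$.*

*Proof.* Let $s'\in S$ be nearest to $z_n$, and fix a small $r_0>0$. The component of $f^{-1}(D(s',r_0))$ containing $z_{n-1}$ has a conformal coordinate $\zeta$, onto the unit disc or the left half-plane, in which $f=s'+r_0\zeta^\ell$ or $f=s'+r_0e^\zeta$.

Let $\zeta_0$ correspond to $z_{n-1}$. Consider the disc about $\zeta_0$ of radius $16R|\zeta_0|/\ell$ in the first case, and $16R$ in the second. On it $|f-s'|\le e^{16R}d(z_n)$, so it lies in the coordinate domain if $\delta(R,K)$ is small. By Koebe's theorem, its image in the $z$-plane contains $4B$.

Thus $|u_{s'}\circ f|\le C_Rh(z_n)$ on $4B$. Cauchy's estimate gives $(\sigma\circ f)|f'|\le C_Rh(z_n)/\varrho$ on $2B$. This proves (5).

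The disc $2B$ omits $A$, because its image is close to $s'$. Suppose it contained some $s\in S$. For small $\delta(R,K)$ this forces $f(s)=s'$, and $2B$ then lies close to $s$. By (3) we would have $h(z_n)>h(z_{n-1})$. So $2B$ omits $Z$.

If $s$ is free and $f^m(s)\in2B$, then
$$|(f^m)'(s)|^{-1}\le C_R\,\frac{h(z_n)}{\varrho}\,\|Df^{m+1}(s)\|^{-1}.$$
Hence $R\varrho\,N(2B)\le C_Rh(z_n)\,\tau(C_Rh(z_n))$. By (4), Lemma 2 applies to $2B$ when $\delta(R,K)$ is small.

Since the pullback of $B$ to $z_0$ omits $S$, Koebe's theorem gives $|(f^n)'(z_0)|\ge R\,d(z_n)/(4d(z_0))$. The last assertion follows. ∎

**Lemma 4.** *For each $\delta>0$ there are $\kappa_\delta>0$, $C_\delta$ and $\theta_\delta<1$ with the following property. If an orbit $z_0,\dots,z_n$ lies in*
$$Y=\{z:\ h(z)\ge\delta,\ \operatorname{dist}_\sigma(z,J)\le\kappa_\delta\},$$
*then $\|Df^n(z_0)\|^{-1}\le C_\delta\theta_\delta^n$.*

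*Proof.* For small $\kappa_\delta$, the set $Y$ is at positive distance from $Z$. By (1),
$$\|Df(z)\|\ge c_\delta\log(e+|z|)\qquad\text{if }z,f(z)\in Y,$$
where we may take $c_\delta\le1$. Choose $R_1$ so that this bound is at least $2$ for $|z|>R_1$. By Lemma 2 there is $r=r(\delta)>0$ such that each $D(z_j,r)$ pulls back to $z_0$. Decrease $\kappa_\delta$ so that $D(z,r/2)$ meets $J$ whenever $z\in Y$ and $|z|\le R_1$.

There is $m=m(\delta)\ge1$ such that $\|Df^{j-i}(z_i)\|\ge2$ whenever $|z_i|,|z_j|\le R_1$ and $j-i\ge m$. Otherwise Koebe's theorems would give discs of a fixed radius, centred at a bounded sequence of points of $J$, on which arbitrarily high iterates are bounded by $R_1+r$. Passing to a subsequence would contradict the density of repelling cycles.

Until the orbit first visits $\{|z|\le R_1\}$, each step expands by $2$. Cut the rest into blocks, each running from one visit to the first visit at least $m$ steps later. A block of length $l$ expands by at least $\max\{2,\,c_\delta^m2^{l-m}\}$. The final incomplete block expands by at least $c_\delta^m2^{l-m}$. These bounds give uniform exponential growth. ∎

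**Lemma 5.** *The map $f$ has no Siegel disc.*

*Proof.* Let $\Gamma$ be a cycle of invariant circles in a cycle $U$ of Siegel discs, and let $z$ minimise $h$ on $\Gamma$. Along a subsequence, its backward orbit in $\Gamma$ satisfies $z_{-n}\to z$ and $\|Df^n(z_{-n})\|\to1$. Lemma 3, with $R$ large and $K=K_0$, therefore gives $h\ge\delta$ on $\Gamma$, with $\delta>0$ independent of $\Gamma$.

Large circles about $0$ meet $J$, and their $\sigma$-lengths tend to zero. So $\{z\in U:\operatorname{dist}_\sigma(z,J)\ge\kappa_\delta\}$ is compact in $U$. Any $\Gamma$ outside this set contradicts Lemma 4. ∎

## 4. Summability along arbitrary orbits

Let $(x_k)$ be a finite orbit in $J\setminus S$. Let $T_k$ be the open $\sigma$-ball about $x_k$ of radius $\kappa h(x_k)$. We always take $\kappa$ so small that $T_k$ omits $Z$ and $h$ varies on $T_k$ by a factor at most $2$.

Let $T_{a,b}$ be the component containing $x_a$ of the set $\{z:f^{k-a}(z)\in T_k\text{ for }a\le k\le b\}$. Put
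$$\Lambda_{a,b}=\sup_{T_{a,b}}\|Df^{b-a}\|^{-1}.$$
Then $\Lambda_{a,a}=1$ and $\Lambda_{a,b}\le\Lambda_{a,k}\Lambda_{k,b}$ for $a\le k\le b$. Decreasing $\kappa$ does not increase these numbers. If $\kappa$ is small in terms of $\delta$, Lemma 4 gives
$$\Lambda_{a,b}\le C_\delta\theta_\delta^{\,b-a}\qquad\text{when }h(x_k)\ge\delta\text{ for }a\le k\le b.\tag{6}$$

Write $\delta(R)=\delta(R,K_0)$. Suppose that $b>a$, that $h(x_b)\le\delta(R)$, and that $h(x_b)\le h(x_k)$ for $a\le k\le b$. Then
$$\Lambda_{a,b}\le C\,\|Df^{b-a}(x_a)\|^{-1}\le\frac{C\,h(x_a)}{R\,h(x_b)}.\tag{7}$$
Indeed, the inverse branch of $f$ maps $D(x_b,d(x_b)/4)$ into the disc $B$ of Lemma 3, so $D(x_b,d(x_b)/4)$ pulls back to $x_a$. The set $T_{a,b}$ lies in the pullback of $T_b\subset D(x_b,C\kappa d(x_b))$. By Koebe's theorems it lies in $D(x_a,C'\kappa d(x_a))$, and $f^{b-a}$ has bounded distortion on it. The required smallness of $\kappa$ does not depend on $R$.

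The *halving sequence* starting at a time $n_1$ is defined by letting $n_{i+1}$ be the first $k>n_i$ with $h(x_k)<h(x_{n_i})/2$. If $h\ge\delta$ along it, then $\sum_i1/h(x_{n_i})\le2/\delta$.

**Lemma 6.** *Let $\delta_1\le\delta(R)$ be small. Suppose that $|x_0-s|=t\le\delta_1$ for a free point $s$, and that $h(x_k)\ge\delta$ for $k\ge1$. Let $(n_i)$ be the halving sequence starting at the first $k\ge1$ with $h(x_k)\le\delta_1$, or the empty sequence if there is no such $k$. Then*
$$\sum_i\Lambda_{1,n_i}\le\frac{Ct}{R\delta}+C_R\,\tau(C_R\delta_1).$$

*Proof.* Let $n=n_i$. Since $f(s)\notin S$, we have $n\ge2$. By (7) and the bound $\|Df(x_0)\|\le C$, we have $\Lambda_{1,n}\le C\|Df^n(x_0)\|^{-1}$.

Apply Lemma 3 to $x_1,\dots,x_n$. Taking one more inverse branch gives a branch $g$ of $f^{-(n-1)}$ on $B$ with $g(x_{n-1})=x_0$.

If $s\notin g(\frac12B)$, the one-quarter theorem gives $\|Df^n(x_0)\|\ge cR\,h(x_n)/t$. These terms sum to at most $Ct/(R\delta)$.

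If $s\in g(\frac12B)$, the distortion theorem and (5) give
$$\|Df^n(s)\|\le C_R\|Df^n(x_0)\|,\qquad h(f^n(s))\le C_R\delta_1.$$
These terms sum to at most $C_R\tau(C_R\delta_1)$. ∎

**Proposition 7.** *There is a constant $W$ such that, for small $\kappa$:*

**(a)** *If $h(x_k)\ge h(x_a)/2$ for $a\le k\le b$, then $\sum_{k=a}^b\Lambda_{a,k}\le W$.*

*For each $\varepsilon>0$ there are $C_\varepsilon$ and $m$ such that, for $\kappa$ and $t$ small in terms of $\varepsilon$:*

**(b)** *If $h(x_k)\ge\delta$ for $a\le k\le b$, then $\sum_{k=a}^b\Lambda_{a,k}\le C_\varepsilon+\varepsilon\,h(x_a)/\delta$.*

**(c)** *If $|x_0-s|=t$ with $s$ free, and $h(x_k)\ge\delta$ for $1\le k\le b$, then $\sum_{k=m}^b\Lambda_{1,k}\le\varepsilon+Ct/\delta$.*

*Proof.* (a) We choose $R$ large, then $\delta_1\le\delta(R)$ small, then $\kappa$ small. We use induction on $b-a$. If $h(x_a)>\delta_1$, then (6) suffices, so assume $h(x_a)\le\delta_1$.

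Let $a'\ge a$ be the first time at which the orbit is not in a component of $\{h\le\delta_1\}$ around a linked point. By (3), for $a\le k\le a'$ we have
$$\Lambda_{a,k}=h(x_a)/h(x_k),$$
and this decreases geometrically in $k$. If $a'$ does not exist, we are done.

Otherwise let $(n_i)$ be the halving sequence starting at the first time after $a'$ with $h\le\delta_1$. There are two cases.

*Case 1: $h(x_{a'})>\delta_1$.* Applying (7) from time $a'$ gives
$$\sum_i\Lambda_{a,n_i}\le\sum_i\frac{C\,h(x_a)}{R\,h(x_{n_i})}\le\frac{4C}R.$$

*Case 2: $h(x_{a'})\le\delta_1$.* Then $x_{a'}$ is near a free point, and $a'-a\le|S|$. So $h(x_{a'})\le2^{|S|}h(x_a)$ and $\Lambda_{a,a'+1}\le C$. Lemma 6, applied from time $a'$ with $\delta=h(x_a)/2$, gives
$$\sum_i\Lambda_{a,n_i}\le C/R+C_R\,\tau(C_R\delta_1).$$

Choose $R$ and $\delta_1$ so that both bounds are at most $\frac12$. By the geometric decay up to time $a'$ and by (6), the terms with $k<n_1$ (all terms, if $n_1$ does not exist) sum to at most a constant $W_0$.

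Each block $[n_i,n_{i+1})$, including the last block ending at $b$, satisfies the hypothesis of (a) and is shorter than $[a,b]$. By induction and submultiplicativity, the whole sum is at most $W_0+W/2$. Take $W\ge2W_0$.

(b) Use the halving sequence starting at $a$. By (a), the sum is at most $W\sum_i\Lambda_{a,n_i}$. The first term is $1$. By (6), the terms with $h(x_{n_i})>\delta(R)$ sum to at most $C_R$. By (7), the others sum to at most $Ch(x_a)/(R\delta)$. Take $R$ large in terms of $\varepsilon$.

(c) Apply Lemma 6 with $R=1$, and with $\delta_1$ so small that $WC_R\tau(C_R\delta_1)\le\varepsilon/2$. By (a), the terms with $k\ge n_1$ sum to at most $\varepsilon/2+Ct/\delta$. By (6), the terms with $m\le k<n_1$ sum to at most $\varepsilon/2$ if $m$ is large. ∎

## 5. Connecting orbits

Fix a repelling periodic point $p$ whose backward orbit is dense in $J$ and whose cycle does not meet the forward orbit of $S$. These conditions exclude only finitely many cycles.

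**Proposition 8.** *Let $s$ be free and $K\ge4$. For every sufficiently small $t$ there is a point $x_0$ with $0<|x_0-s|\le2t$ whose orbit contains $p$ and satisfies $h(x_k)\ge Kt/2$ for all $k\ge1$.*

*Proof.* For any $s\in S$, call $y$ an *$(s,t)$-point* if $y$ is near $s$, $t/2\le h(y)\le2t$, and the orbit of $y$ contains $p$.

**Claim.** Let $s$ be free and let $t$ be small in terms of $K$. Then there is $s'\in S$ such that every $(s',Kt)$-point $y'$ equals $f^n(y)$ for some $(s,t)$-point $y$ with $h(f^k(y))\ge Kt/2$ for $1\le k\le n$.

To prove the claim, let $Q=\{0.9t\le|z-s|\le1.1t\}$. Its interior meets $J$. By Montel's theorem there is a first $n\ge1$ with $\min_Qh\circ f^n\le Kt$. For small $t$ we have $n\ge2$.

Suppose that $h\circ f^n\le Kt$ on all of $Q$. Then $f^n(Q)$ lies in one of the Jordan discs forming $\{h\le Kt\}$, say the one around $s'$. By the argument principle, so does $f^n(D(s,t))$. Cauchy's estimate for $u_{s'}\circ f^n$ gives $\|Df^n(s)\|\le K$. Thus $\tau(Kt)\ge1/K$, which is false for small $t$.

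Since $Q$ is connected, there is therefore $z_0\in Q$ whose orbit satisfies
$$h(z_n)=Kt,\qquad h(z_k)>Kt\quad(0<k<n).$$
Let $s'\in S$ be nearest to $z_n$. For any fixed $R$, Lemma 3 applies to this orbit when $t$ is small.

Join $z_n$ to $y'$ by a path of length at most $Cd(z_n)$ that stays at distance at least $d(z_n)/C$ from $s'$. Apply Koebe's distortion theorem along a chain of boundedly many discs. It shows that the lift of this path starting at $z_{n-1}$ has length at most $C\varrho$, with $C$ independent of $R$.

Pull back the endpoint of the lift, using the branches of Lemma 3. We obtain an orbit $y_0,\dots,y_n=y'$ with $|y_k-z_k|\le(C/R)\,d(z_k)$ for $k<n$. For large $R$ this proves the claim.

Next we show that there is $c>0$ such that, for all $s\in S$ and all small $t$, some $(s,t)$-point has its entire orbit in $\{h\ge\min(c,t/2)\}$.

Fix a small $t_*$ below which the claim holds with $K=4$, and let $\gamma=\max\{4,\max_s|\gamma_s|\}$. The level curves of $h$ around $s$ meet $J$, so finitely many preimages of $p$ provide $(s,t)$-points for all $t\in[t_*,\gamma t_*]$. Their orbits are finite and avoid $S$, which determines $c$.

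Now descend inductively in $t$. For free $s$, use the claim with $K=4$. For linked $s$, take a preimage near $s$ of an $(f(s),|\gamma_s|t)$-point, using (3).

Finally, apply the claim with the given $K$ to an $(s',Kt)$-point whose orbit lies in $\{h\ge Kt/2\}$. ∎

## 6. Deformations and transversality

Choose finitely many pairs $(V_i,P_i)$, where $V_i\in C_c^\infty(\mathbb C)$ and $P_i$ is a complex affine function. For small $\lambda=(\lambda_i)$ put
$$\varphi_\lambda=\mathrm{id}+\sum\lambda_iV_i,\qquad\psi_\lambda=\Big(\mathrm{id}+\sum\lambda_iP_i\Big)\circ\psi^0_\lambda,\qquad f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}.$$
Here $\psi_\lambda^0$ is the quasiconformal map fixing $0$ and $1$ that has the Beltrami coefficient of $\varphi_\lambda\circ f$. By the Ahlfors–Bers theorem, $\psi_\lambda(z)$ is holomorphic in $\lambda$. The maps $f_\lambda$ form a holomorphic family in $M_f$ [EL, ABF], which we call a *deformation*. The singular values of $f_\lambda$ are the images under $\varphi_\lambda$ of those of $f$.

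Local coordinates on $M_f$ are given by the singular values of $g$ together with $g(\beta_1)$ and $g(\beta_2)$, for two generic points $\beta_1,\beta_2$ [EL]. We can prescribe $V$ on any finite set, and choose $P$ to cancel the first-order motion of $\beta_1,\beta_2$. So, after adding further pairs, any deformation becomes a submersion to $M_f$ at $\lambda=0$.

Let $X_\lambda$ be the part of $\varphi_\lambda-\psi_\lambda$ that is linear in $\lambda$. The contribution of a pair $(V,P)$ is
$$X(\zeta)=V(\zeta)-P(\zeta)+\frac1\pi\int(\bar\partial V\circ f)\,\frac{\overline{f'}}{f'}\,k_\zeta\,dA,\qquad k_\zeta(z)=\frac1{z-\zeta}-\frac\zeta{z-1}+\frac{\zeta-1}z.\tag{8}$$
It is continuous. Also $|X|\le Cw$, because $\|k_\zeta\|_{L^1}\le Cw(\zeta)$.

Put $\chi_\lambda=\varphi_\lambda^{-1}\circ\psi_\lambda$. Then $\chi_\lambda=\mathrm{id}-X_\lambda+o(|\lambda|)$ locally uniformly. Moreover, for every $z$,
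$$\text{the path }[0,1]\ni t\mapsto\chi_{t\lambda}(z)\text{ has length at most }C|\lambda|\text{ in the metric }|dz|/w.\tag{9}$$
For bounded $z$ this follows from Cauchy's estimates. For large $z$ we have $\chi_\lambda(z)=\psi_\lambda(z)$, and we apply Schwarz's lemma to $\lambda\mapsto\log\psi_\lambda(z)$, which takes values in the right half-plane. Since $\sigma\le C/w$, the bound (9) also holds for $\sigma$-length.

Define linear forms
$$L_s(\lambda)=X_\lambda(s)\quad(s\text{ linked}),\qquad L_s(\lambda)=\sum_{k\ge0}\frac{X_\lambda(f^k(s))}{(f^k)'(s)}\quad(s\text{ free}).$$
The series converges by (2).

**Theorem 9.** *There is a deformation, parametrised by $\lambda$ near $0$ in $\mathbb C^S$, such that $L_s(\lambda)=\lambda_s$ for all $s\in S$.*

This implies Theorem B. Indeed, write a dot for the derivative at $\lambda=0$. Then $\dot f=\dot\varphi\circ f-f'\dot\psi$, and induction on $n$ gives
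$$\frac{d_\lambda[f_\lambda^n(\varphi_\lambda(s))]\big|_{\lambda=0}}{(f^n)'(s)}=\sum_{k=0}^n\frac{X(f^k(s))}{(f^k)'(s)}+\frac{\dot\psi(f^n(s))}{(f^n)'(s)}.$$
The last term tends to zero by (2).

*Proof of Theorem 9.* Suppose not. Then some nontrivial combination $\sum c_sL_s$ vanishes for every pair $(V,P)$. Write it as $\int X\,d\nu$. The measure $\nu$ is atomic, $\int w\,d|\nu|<\infty$, and $\nu(\{s\})=c_s$ for $s\in S$. Thus $\nu\ne0$.

Taking $V=0$ shows that $\nu$ annihilates affine functions. Hence $\nu$ has at least three atoms, and
$$q(z)=\int\frac{d\nu(\zeta)}{z-\zeta}=\int k_\zeta(z)\,d\nu(\zeta)$$
is a nonzero element of $L^1(\mathbb C)$.

Put $f_*q(y)=\sum_{f(z)=y}q(z)/f'(z)^2$. By (8), the Cauchy–Pompeiu formula and a change of variables,
$$\int(q-f_*q)\,\bar\partial V\,dA=0\qquad\text{for all }V\in C_c^\infty(\mathbb C).$$
So $q-f_*q$ is entire and integrable, and therefore zero.

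It follows that equality holds in the triangle inequality $\|f_*q\|_1\le\|q\|_1$. Thus the finite measure $\mu=|q|\,dA$ is $f$-invariant. Also, for almost every $z$ with $q(z)\ne0$,
$$q(f(z))\,f'(z)^2=\Theta(z)\,q(z),\qquad\Theta(z)\in[1,\infty).\tag{10}$$
By Poincaré recurrence and Lemma 5, $\mu$ is carried by $J$.

*Step 1: $\Theta>1$ on a set of positive $\mu$-measure.* Suppose not, and put $H=|q|^{1/2}/\sigma$. For $\mu$-almost every $x$, (10) gives $\|Df^k(x)\|^{-1}=H(f^k(x))/H(x)$. Birkhoff's theorem, applied to $\min(H,1)$, then gives
$$\liminf_{n\to\infty}\frac1n\sum_{k<n}\|Df^k(x)\|^{-1}>0.\tag{11}$$

Every disc of radius $t$ has $\mu$-measure at most $2\pi t\,|\nu|(\mathbb C)$. Hence $\mu\{h\le\delta\}\le C\delta$. Near free and periodic points of $S$ this is immediate. Near the other points it follows from (3) and invariance.

Thus, for a small fixed $\eta>0$, the set of $x$ with $\min_{k<n}h(f^k(x))>\eta/n$ has measure at least $\mu(\mathbb C)/2$ for every $n$. So the points satisfying this inequality for infinitely many $n$ have positive measure. For such $x$ and $n$, Proposition 7(b) bounds the sum in (11) by $C_\varepsilon+\varepsilon n/\eta$. As $\varepsilon$ is arbitrary, this contradicts (11).

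*Step 2: inverse branches of definite size.* We use the standard argument of Pesin theory. Put
$$a=\log\frac{|f'|\,d}{d\circ f}=\tfrac12\log\Theta+b-b\circ f,\qquad b=\log(|q|^{1/2}d).$$
On $J$ we have $\operatorname{dist}(\cdot,Z)\ge c\,d$. So (1) gives $a(z)\ge\log\big(c\,d(z)/(1+|z|)\big)$, and the negative part of $a$ is $\mu$-integrable.

The Birkhoff averages of $a$ and of $\frac12\log\Theta$ therefore converge almost everywhere in $(-\infty,\infty]$. Their limits agree, because recurrence keeps $b\circ f^n$ bounded along a subsequence. By Step 1, the limit is positive on a set of positive measure.

In the natural extension of $(f,\mu)$, forward and backward averages have the same limit almost everywhere. So there are $\alpha,C>0$ and a positive-measure set $\mathcal E$ of backward orbits $(z_{-n})$ such that $|z_0|\le C$ and
$$|(f^n)'(z_{-n})|^{-1}\le Ce^{-\alpha n}d(z_{-n})\qquad(n\ge0).$$
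Put $r_n=r(1+\frac1{n+1})$. If the branch of $f^{-n}$ along such an orbit exists on $D(z_0,r_n)$, Koebe's growth theorem shows that it maps $D(z_0,r_{n+1})$ into
$$D\big(z_{-n},\ C'r(n+1)^4e^{-\alpha n}d(z_{-n})\big).$$
For small $r$, independent of $n$, this disc omits $Z$. By induction, all the branches exist on $D(z_0,r)$.

Apply Poincaré recurrence to $\mathcal E$. We obtain a set of points $x\in J$, of positive $\mu$-measure, such that for infinitely many $n$ we have $|f^n(x)|\le C$ and a branch $g_n$ of $f^{-n}$ on $D(f^n(x),r)$ sends $f^n(x)$ to $x$.

*Step 3: blowing up.* Choose such an $x$ that is a Lebesgue point of $q$, with $q(x)\ne0$. Since $x\in J$, the numbers $t_n=|g_n'(f^n(x))|$ tend to zero. Pass to a subsequence along which $f^n(x)\to z_*\in J$ and $(g_n-x)/t_n$ converges to a univalent map $G$ on $D=D(z_*,r/2)$.

By bounded distortion, $q\circ g_n\to q(x)$ in $L^1(D)$. By (10), $q$ is a positive multiple of $(q\circ g_n)(g_n')^2$ at almost every point where the latter is nonzero. Hence
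$$\frac{q}{q(x)\,(G')^2}>0\qquad\text{almost everywhere on }D.$$

A family of holomorphic functions that takes each of three fixed finite values only with multiplicity at least two is normal (see [Be2]). The family $(f^n)$ is not normal on $D$. So some atom $\zeta$ of $\nu$ has a non-critical preimage in $D$ under some iterate. By (10), there is a nonvanishing holomorphic function $\Phi$ near $\zeta$ with $\Phi q>0$ almost everywhere.

On the other hand, dominated convergence with respect to $|\nu|$ gives
$$t\,q(\zeta+tz)\longrightarrow\nu(\{\zeta\})/z\quad\text{in }L^1(D(0,1))\qquad(t\downarrow0).$$
Thus $\Phi(\zeta)\nu(\{\zeta\})/z\ge0$ for almost every $z\in D(0,1)$, which is impossible. ∎

## 7. Proof of Theorem A

### 7.1. Landing on repelling cycles

Use the deformation of Theorem 9, and let $p(\lambda)$ be the continuation of $p$. Let $\Delta\subset\mathbb C^S$ be the closed polydisc of radius $\rho$. We choose constants in this order:

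1. $\varepsilon>0$ small.
2. $\kappa$ and $m$ as in Proposition 7(c). We also require that (b) holds with $\varepsilon=1$, and that the terms with $k\ge m$ in each series $L_s(\lambda)$ sum to at most $\varepsilon|\lambda|$.
3. $M\ge1$ large in terms of $\kappa$.
4. $\rho$ small.

Fix a free point $s$. Proposition 8, with $t=\varepsilon\rho$ and $K=2M/\varepsilon$, gives an orbit $x_0,\dots,x_n=p$ with
$$|x_0-s|\le2\varepsilon\rho,\qquad h(x_k)\ge M\rho\quad(k\ge1).$$
Going round the cycle of $p$, we may assume $n\ge m$.

We perturb each step of this orbit with its own parameter. For $(\lambda^0,\dots,\lambda^n)\in\Delta^{n+1}$, we define continuous functions by
$$\xi_n=\varphi_{\lambda^n}^{-1}(p(\lambda^n)),\qquad f(\eta_k)=\xi_{k+1},\qquad\xi_k=\chi_{\lambda^k}(\eta_k)\quad(0\le k<n),$$
with $\xi_k=\eta_k=x_k$ at the origin. The lift $\eta_k$ exists on the simply connected set $\Delta^{n+1}$ provided that $\xi_{k+1}$ omits $Z$. We prove by downward induction that $\xi_k\in T_k$ for $k\ge1$, which guarantees this.

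Assume the assertion for indices greater than $k$. Starting at the origin, move the parameters along straight segments to their given values, one at a time, in the order $\lambda^n,\lambda^{n-1},\dots,\lambda^k$.

While $\lambda^j$ moves, $\xi_j$ travels a $\sigma$-length at most $C\rho$. This is (9) for $j<n$, and is clear for $j=n$. During this stage and all earlier stages, $\xi_k,\dots,\xi_j$ is a true orbit of $f$. So, as long as $\xi_k$ has not left $T_k$, it lies in $T_{k,j}$, and in this stage it travels at most $C\rho\,\Lambda_{k,j}$.

By Proposition 7(b) and the bound $h(x_k)\ge M\rho$, the total length travelled by $\xi_k$ is at most
$$C\rho\sum_{j=k}^n\Lambda_{k,j}\le C'\rho\,\frac{h(x_k)}{M\rho}<\kappa\,h(x_k).$$
So $\xi_k$ never leaves $T_k$. This completes the induction.

Now move all the parameters, in the same order, to one value $\lambda\in\Delta$. By Proposition 7(c), the stages $j\ge m$ move $\xi_1$, and hence $\xi_0$, by at most $C\varepsilon\rho$.

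In each remaining stage $j<m$ we have $\xi_j=f^j(\xi_0)$, and inductively $\xi_0=s+O(\rho)$. The point $\xi_j$ moves by $-X_\lambda(f^j(s))+o(\rho)$. Since $(f^j)'(s)\ne0$, the point $\xi_0$ moves by
$$-\frac{X_\lambda(f^j(s))}{(f^j)'(s)}+o(\rho).$$
Therefore the continuous function $E_s(\lambda)=\xi_0(\lambda,\dots,\lambda)-s$ satisfies
$$|E_s(\lambda)+\lambda_s|\le C\varepsilon\rho+o(\rho)\qquad\text{on }\Delta,\tag{12}$$
with $C$ independent of $\varepsilon$. For linked $s$, put $E_s(\lambda)=\chi_\lambda(s)-s$. This also satisfies (12).

For small $\varepsilon$ and $\rho$, the map $\lambda\mapsto\lambda+(E_s(\lambda))_{s\in S}$ sends $\Delta$ into itself. By Brouwer's theorem, all the $E_s$ vanish at some $\lambda\in\Delta$. At this parameter:

- For free $s$, we have $\xi_0=s$ and $f_\lambda(\varphi_\lambda(\xi_k))=\varphi_\lambda(\xi_{k+1})$. So $\varphi_\lambda(s)$ lands on $p(\lambda)$.
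- For linked $s$, we have $\varphi_\lambda(s)=\psi_\lambda(s)$, so $f_\lambda(\varphi_\lambda(s))=\varphi_\lambda(f(s))$. In particular the cycles in $S$ persist, and they remain repelling for small $\rho$.
- The attracted singular values remain attracted for small $\rho$.

Letting $\rho\to0$ proves the second assertion of Theorem A.

### 7.2. Passing to hyperbolic maps

It remains to treat a map $f$ all of whose singular values are attracted or land on repelling cycles. This case is covered by [AC1]. We give an independent proof, by induction on the number of singular values in $J$.

We use one consequence of [ABF, Theorem E]. In a family $f_t=\varphi_t\circ f\circ\psi_t^{-1}$ over a disc, with $\varphi_t,\psi_t$ quasiconformal and holomorphic in $t$, suppose that the periods of attracting cycles are bounded. Then, for every singular value $s$, the functions $t\mapsto f_t^n(\varphi_t(s))$ form a normal family.

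Let $S$ be the union of the orbits of the singular values in $J$. It is a marked set, and all its points are linked. Fix a singular value $s_0\in S$. By Theorem 9 and the inverse function theorem, there is a holomorphic curve of parameters $t$ along which
$$\varphi_t(s)=\psi_t(s)\quad(s\in S\setminus\{s_0\}),\qquad\varphi_t(s_0)-\psi_t(s_0)=t.$$

Suppose that the functions $f_t^n(\varphi_t(s_0))$ were normal near $0$. Let $p_0=f^j(s_0)$ be the first periodic point of the orbit of $s_0$, and let $p_0(t)$ be its continuation. Since $p_0$ is repelling, equicontinuity forces $f_t^j(\varphi_t(s_0))\equiv p_0(t)$.

If $j\ge1$, then $f_t^j$ maps $\psi_t(s_0)$ to $p_0(t)$ with the local degree of $f^j$ at $s_0$. By Hurwitz's theorem, $p_0(t)$ has no other preimage near $s_0$.

If $j=0$ and the period is $k$, then $f_t^k$ maps both $\varphi_t(s_0)$ and $\psi_t(s_0)$ to $\varphi_t(s_0)$, and $f_t^k$ is injective near $s_0$.

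In either case $\varphi_t(s_0)\equiv\psi_t(s_0)$, a contradiction.

Consequently there are arbitrarily small $t$ for which $f_t$ has an attracting cycle of period greater than those of all attracting cycles of $f$. This cycle attracts a singular value. Each singular orbit of $f_t$ that avoids $\varphi_t(s_0)$ still converges to the continuation of an attracting cycle of $f$, or lands on a repelling cycle. So the new cycle attracts $\varphi_t(s_0)$.

Thus all singular values of $f_t$ are attracted or land on repelling cycles, and fewer of them lie in the Julia set. Induction completes the proof. ∎

## 8. Proof of Theorem C

Work in a connected chart of $M_f$ in which the singular values $s_i(g)$ are holomorphic. Each relation $g^k(s_i(g))=s_j(g)$ with $k\ge1$ defines a proper analytic subset. Indeed, $g_t(z)=g(z+t)$ has the same singular values as $g$, and induction on $k$ shows that $t\mapsto g_t^k(s_i)$ is transcendental entire. Discard these null sets.

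Fix a singular value $s(g)$ and an open disc $O$ with rational centre and radius. Let $E$ be the closed set of parameters for which the orbit of $s(g)$ avoids $O$. By Lebesgue's density theorem, it suffices to prove the following: a summable map that has not been discarded, and for which $s$ is radial, is not a density point of $E$.

Call this map $f$. Its singular values in $J$ form a marked set of free points. By §6, there is a deformation that is a submersion to $M_f$ and has $L_s\not\equiv0$. It suffices to show that $0$ is not a density point of $\{\lambda:f_\lambda\in E\}$.

Let $n\to\infty$ through the times in the definition of a radial value. Put $v_k=f^k(s)$ and $\rho=1/|(f^n)'(s)|$, so that $\rho\to0$. Each fixed iterate of $f$ is locally univalent at $s$. So for large $n$, the disc $D(v_n,r/2)$ carries a branch of $f^{-n}$ sending $v_n$ to $s$. By Koebe's theorems, the maps
$$F_k(z)=f^k(s+\rho z),\qquad0\le k\le n,$$
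are univalent on $D(0,r/8)$ and have uniformly bounded distortion on $D'=D(0,r/16)$.

The map $f$ has no continuous inverse branch on a large circle about $0$. So for $k\ge1$ the image of $F_k$ contains no such circle, which gives $\rho\,|(f^k)'(s)|\le C(1+|v_k|)$. This also holds for $k=0$. Together with (2), it yields
$$1+|y|\le C(1+|v_k|)\quad\text{for }y\in F_k(D'),\qquad\rho\log(e+|v_k|)\le C.$$
By (9), it follows that
$$|\chi_\lambda^{-1}(y)-y|\le C|\lambda|\,w(v_k)\qquad(y\in F_k(D'),\ |\lambda|\le\rho).\tag{13}$$

Put $\eta_0=\chi_\lambda^{-1}(s)$ and $\eta_{k+1}=\chi_\lambda^{-1}(f(\eta_k))$. Then $f_\lambda^k(\varphi_\lambda(s))=\psi_\lambda(\eta_k)$. Let $\lambda=\rho\ell$ with $|\ell|\le c_0$, where $c_0$ is small. By (13) and induction, $\eta_k=F_k(z_k)$, where $z_{-1}=0$ and
$$|z_k-z_{k-1}|\le Cc_0\,\frac{w(v_k)}{|(f^k)'(s)|}.$$
By (2), these bounds keep $z_k$ in $D(0,r/32)$ when $c_0$ is small, so the induction continues up to $k=n$.

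For fixed $k$, the increment $z_k-z_{k-1}$ tends to $X_\ell(v_k)/(f^k)'(s)$ as $n\to\infty$. By dominated convergence, $z_n\to L_s(\ell)$ uniformly in $\ell$. Along a subsequence, $F_n$ converges to a univalent map $F$ with $F(0)\in J$. Hence
$$f_{\rho\ell}^n(\varphi_{\rho\ell}(s))\longrightarrow F(L_s(\ell))\qquad\text{uniformly for }|\ell|\le c_0.$$

The image of the limit contains a neighbourhood of a point of $J$. By Montel's theorem, there are $j$ and a closed ball $\mathcal B\subset\{|\ell|<c_0\}$ such that $f^j(F(L_s(\mathcal B)))\subset O$. For large $n$ in the subsequence, no parameter $\lambda\in\rho\mathcal B$ has $f_\lambda\in E$. These parameters fill a fixed proportion of the ball of radius $c_0\rho$, so $0$ is not a density point. ∎

## References

[ABF] M. Astorg, A. M. Benini, N. Fagella, *Bifurcation loci of families of finite type meromorphic maps*, arXiv:2107.02663.

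[AC1] M. Aspenberg, W. Cui, *Speiser meets Misiurewicz*, arXiv:2209.00385.

[AC2] M. Aspenberg, W. Cui, *Perturbations of exponential maps: Non-recurrent dynamics*, arXiv:2206.11093.

[As] M. Astorg, *Summability condition and rigidity for finite type maps*, arXiv:1602.05172.

[Be1] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993).

[Be2] W. Bergweiler, *A new proof of the Ahlfors five islands theorem*, J. Anal. Math. 76 (1998).

[DMS] P. Domínguez, P. Makienko, G. Sienra, *Ruelle operator and transcendental entire maps*, arXiv:math/0201200.

[EL] A. Eremenko, M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992).

[Le] G. Levin, *Perturbations of weakly expanding critical orbits*, arXiv:1111.6270.

[Mc] C. McMullen, *Complex Dynamics and Renormalization*, Princeton University Press, 1994.

[MS] P. Makienko, G. Sienra, *Poincaré series and instability of exponential maps*, arXiv:math/0506143.

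[Pr] F. Przytycki, *Iterations of holomorphic Collet–Eckmann maps: conformal and invariant measures*, Trans. Amer. Math. Soc. 350 (1998).

[RL] J. Rivera-Letelier, *A connecting lemma for rational maps satisfying a no-growth condition*, Ergodic Theory Dynam. Systems 27 (2007).

[RvS] L. Rempe-Gillen, S. van Strien, *Density of hyperbolicity for classes of real transcendental entire functions and circle maps*, arXiv:1005.4627.

[UZ] M. Urbański, A. Zdunik, *Instability of exponential Collet–Eckmann maps*, Israel J. Math. 161 (2007).
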